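\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Continuity of the singularity dimension in the $C^1$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular value pressure is known to be continuous at H\"older cocycles, and the singularity dimension at $C^{1+\alpha}$ repellers. This paper shows that both statements fail without the H\"older condition, and computes the size of the failure. For every continuous $\mathrm{GL}(d,\R)$ cocycle over a one-sided subshift of finite type, the lower limit of the pressure is given by a formula involving only the unperturbed cocycle. For $d=2$ it is the larger of a conformal pressure and the supremum of the pressures of dominated horseshoes. The same formulas give the lower limit of the singularity dimension at every $C^1$ repeller whose singularity dimension is less than one. Finally, there are $C^1$ repellers on surfaces whose Hausdorff dimension falls from nearly one to nearly zero under arbitrarily small perturbations.
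\end{abstract}

\maketitle

\section{Introduction}

In the dimension theory of non-conformal systems, the role of Bowen's equation is played by the sub-additive pressure of the singular value function. The zero of this pressure, called the singularity dimension, was introduced for repellers by Falconer \cite{Fal}. For every $C^1$ repeller it bounds the Hausdorff dimension from above, by Zhang \cite{Zh} and Ban, Cao and Hu \cite{BCH}. Feng and Simon \cite{FSi} showed that it also bounds the upper box dimension. Li, Pan, Tong and Xu \cite{LPTX} recently proved that the bound is attained by generic smooth repellers on surfaces.

The pressure is an infimum of continuous functions of the system, so it is upper semi-continuous. Lower semi-continuity is harder. Feng and Shmerkin \cite{FSh} established it at locally constant cocycles, which covers self-affine sets, and Morris \cite{Mor} found another proof for tuples of matrices. Cao, Pesin and Zhao \cite{CPZ} obtained continuity for H\"older cocycles and for $C^{1+\alpha}$ repellers. The proofs in \cite{FSh,CPZ} follow the idea of Katok \cite{Kat}: an ergodic measure is approximated by horseshoes, which here carry a dominated splitting, and the pressure of such a horseshoe is stable under perturbation.

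These results leave open whether the singularity dimension is continuous in the class where it is naturally defined, that of $C^1$ repellers, and whether the pressure is continuous at every continuous cocycle. There is evidence in both directions. On the one hand, the dimension of a $C^1$ horseshoe on a surface is continuous; see Palis and Viana \cite{PV}. Moreover, Viana and Yang \cite{VY} showed that the Bochi--Ma\~n\'e theorem \cite{Bo02,BV}, which is the usual source of discontinuities in low regularity, is false over expanding maps. On the other hand, Bochi \cite{Bo25} constructed a continuous cocycle over the doubling map with a Lyapunov exponent that is not approximated by periodic orbits, so the horseshoes of \cite{CPZ} need not exist. See \cite{BLR} for periodic approximation in the presence of holonomies.

We answer both questions in the negative, and we determine the lower limit of the pressure exactly. For a continuous cocycle of any dimension over a one-sided subshift of finite type, this lower limit equals a quantity that we call the inner pressure (see \eqref{inner}). In particular all continuity points are identified. In dimension two the formula shows that, unless the pressure is already given by the determinant, approximation by dominated horseshoes is necessary for continuity as well as sufficient. We then transfer the formula to $C^1$ repellers of singularity dimension less than one. Finally we construct repellers at which the singularity, Hausdorff and box dimensions all fail to be lower semi-continuous. A formula of a similar kind for a different quantity, the lower spectral radius of a set of matrices, is due to Bochi and Morris \cite{BM}.

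Section \ref{prelim} collects the facts we need on pressure, domination and repellers. The results are stated in Section \ref{results} and proved in Section \ref{proofs}.

\section{Definitions and preliminaries}\label{prelim}

\subsection{Cocycles and their pressure}
Let $X$ be a one-sided subshift of finite type, with shift map $T$ satisfying $TX=X$. After recoding we may assume that all forbidden words have length two. Then, for a word $w$ and $x=x_0x_1\cdots\in X$, the condition $wx\in X$ depends on $x$ only through $x_0$. The cylinder of $w$ is denoted by $[w]$.

A \emph{cocycle} is a continuous map $A:X\to\mathrm{GL}(d,\R)$, and cocycles are given the uniform topology. We put
\[
A^n(y)=A(y)A(Ty)\cdots A(T^{n-1}y),
\]
which is the order in which derivatives of inverse branches are multiplied.

\subsubsection{Singular value pressure}
For $G\in\mathrm{GL}(d,\R)$ let $\kappa(G)=(\kappa_1,\dots,\kappa_d)$ consist of the logarithms of the singular values of $G$, in non-increasing order. For $s\in[0,d]$ let
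\[
\bs=(1,\dots,1,s-\lfloor s\rfloor,0,\dots,0)\in\R^d
\]
be the vector of this form whose coordinates add up to $s$. The \emph{singular value function} $\varphi^s(G)=\exp\langle\bs,\kappa(G)\rangle$ is sub-multiplicative. For a non-empty closed set $Y\subset X$ with $TY\subset Y$, define
\[
P_Y(A,s)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n,\ [w]\cap Y\ne\emptyset}\ \max_{y\in[w]\cap Y}\varphi^s(A^n(y)),
\]
and write $P(A,s)=P_X(A,s)$. By the variational principle of Cao, Feng and Huang \cite{CFH}, $P_Y(A,s)$ is the supremum of $h_\mu(T)+\lim\frac1n\int\log\varphi^s(A^n)\,d\mu$ over the invariant measures $\mu$ on $Y$. In particular it does not change when $Y$ is replaced by $\bigcap_jT^jY$.

It is convenient to compute the pressure from preimages. The sequence
\[
Z_n(A,s)=\max_{x\in X}\sum_{T^ny=x}\varphi^s(A^n(y))
\]
is sub-multiplicative, and
\begin{equation}\label{Zn}
P(A,s)=\lim_{n\to\infty}\frac1n\log Z_n(A,s)=\inf_{n\ge1}\frac1n\log Z_n(A,s).
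\end{equation}
Indeed, $Z_n$ is at most the sum in the definition of $P$. Conversely, sub-multiplicativity gives $nP(A,s)\le P_{\rm top}(T^n,\log\varphi^s(A^n))$. This additive pressure is the logarithm of the spectral radius of a transfer operator whose norm is $Z_n(A,s)$. It follows from \eqref{Zn} that $P(\cdot,s)$ is upper semi-continuous.

\subsubsection{Dominated sets}\label{dom}
Let $d=2$. A non-empty closed set $Y=TY$ is \emph{dominated} for $A$ if there are $C,\gamma>0$ such that
\[
\kappa_1(A^n(y))-\kappa_2(A^n(y))\ge\gamma n-C\qquad(y\in Y,\ n\ge1).
\]
By \cite{BG}, this is equivalent to the existence of a dominated splitting over the natural extension of $Y$. Such a splitting extends to the maximal invariant set of a neighborhood, persists under uniform perturbations of $A$, and varies continuously \cite[Appendix B]{BDV}. We use two consequences. Here a \emph{horseshoe} means a subshift of finite type $Y=TY\subset X$, and periodic orbits are allowed.
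\begin{enumerate}
\item[(D1)] Every dominated set $Y$ lies in a dominated horseshoe. One can take the set of sequences all of whose subwords of a fixed large length occur in $Y$.
\item[(D2)] If $Y$ is dominated for $A$, then $B\mapsto P_Y(B,s)$ is continuous at $A$. Indeed, it is the additive pressure of a potential that depends continuously on $B$.
\end{enumerate}

\subsubsection{Markers}
We need a one-sided form of Krieger's marker lemma.

\begin{lemma}\label{marker}
For every $N\ge2$ there are a clopen set $\MM\subset X$ and an integer $b\ge0$ with the following properties:
\begin{enumerate}
\item if $y\in\MM$, then $T^jy\notin\MM$ for $0<j<N$;
\item if $\ell\ge2N$ and $T^jy\notin\MM$ for $0<j<\ell$, then $T^by$ has the same first $\ell$ letters as a periodic point of $X$ of period less than $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma 10.1.8]{LM}, the two-sided full shift $\sigma$ has a clopen set $E$ with two properties. The sets $\sigma^iE$, $0\le i<N$, are disjoint; and if $\sigma^iz\notin E$ for $|i|<N$, then $z_{-N}\cdots z_N$ has a period less than $N$. Suppose that $E$ depends on the coordinates in $[-b,b]$. Let $\MM$ be the set of $y\in X$ such that $\sigma^b\tilde y\in E$, where $\tilde y$ is any two-sided extension of $y$. Then (1) holds.

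In the situation of (2), every subword of $y_b\cdots y_{b+\ell}$ of length $2N+1$ has a period less than $N$. Consecutive subwords overlap in $2N$ letters, so their least periods agree by the Fine--Wilf theorem. Hence the whole word has this period, and its periodic extension lies in $X$.
\end{proof}

\subsection{Repellers and the singularity dimension}\label{rep}
Let $f$ be a $C^1$ map of a closed $d$-dimensional manifold $M$ to itself. A compact set $\Lambda=f(\Lambda)$ is a \emph{repeller} if it is the set of points whose forward orbits stay in some neighborhood of $\Lambda$, and if there are $C>0$ and $\kappa>1$ such that $\|D_xf^n v\|\ge C\kappa^n\|v\|$ for all $x\in\Lambda$, $v\in T_xM$ and $n\ge1$.

The \emph{singularity dimension} $\dim_S(f,\Lambda)$ is the unique $s\in[0,d]$ at which the sub-additive pressure of $\{\log\varphi^s((D_xf^n)^{-1})\}_{n\ge1}$ on $\Lambda$ vanishes. By \cite{Zh,BCH,FSi},
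\begin{equation}\label{upper}
\dim_H\Lambda\le\overline{\dim}_B\Lambda\le\dim_S(f,\Lambda).
\end{equation}

Repellers are structurally stable. For $g$ in a $C^1$ neighborhood of $f$ there is an embedding $h_g:\Lambda\to M$ with $g\circ h_g=h_g\circ f$, and $\Lambda_g=h_g(\Lambda)$ is a repeller of $g$. The point $h_g(x)$ is the only one whose $g$-orbit stays close to the $f$-orbit of $x$. Moreover $h_f$ is the inclusion, and
\begin{equation}\label{conj}
\dist_{C^0}(h_g,h_{g'})\le C\dist_{C^0}(g,g')
\end{equation}
for all $g,g'$ in this neighborhood. We abbreviate $\dim_S(g)=\dim_S(g,\Lambda_g)$. This is an upper semi-continuous function of $g$.

Suppose now that $\dim_S(f)<1$. By \eqref{upper}, $\Lambda$ is totally disconnected. Since $f|_\Lambda$ is open and expanding, we may identify $(\Lambda,f)$ with a subshift of finite type $(X,T)$. By splitting $\Lambda$ into small clopen pieces, we may also identify a neighborhood $U$ of $\Lambda$ with a bounded open subset of $\R^d$. In these coordinates each $g$ near $f$ defines a cocycle
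\[
A_g(x)=(D_{h_g(x)}g)^{-1}.
\]
It depends continuously on $g$, and $\dim_S(g)$ is the zero of $P(A_g,\cdot)$.

\section{Statements of main results}\label{results}

\subsection{The lower limit of the pressure}

\subsubsection{Flags and transfer operators}
Let $\FF$ be the manifold of complete flags $F=(F_1\subset\dots\subset F_d=\R^d)$. We give it the metric
\[
\dist(F,F')=\min\{\|R-I\|:R\in\mathrm{SO}(d),\ RF=F'\}.
\]
Let $J_i(G,F)$ be the factor by which $G$ multiplies $i$-dimensional volume on $F_i$. Put
\[
\Theta_s=\Big\{\theta\in\R^d:\ 1\ge\theta_1\ge\dots\ge\theta_d\ge0,\ \sum_i\theta_i=s\Big\}.
\]
For $\theta\in\Theta_s$, with the convention $\theta_{d+1}=0$, define
\[
\phi_\theta(G,F)=\sum_{i=1}^d(\theta_i-\theta_{i+1})\log J_i(G,F).
\]
This function vanishes when $G$ is a rotation, and it satisfies
\begin{equation}\label{phi}
\begin{gathered}
\phi_\theta(HG,F)=\phi_\theta(H,GF)+\phi_\theta(G,F),\\
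\phi_\theta(G,F)\le\langle\theta,\kappa(G)\rangle\le\log\varphi^s(G).
\end{gathered}
\end{equation}
The corresponding transfer operator acts on bounded functions on $X\times\FF$ by
\[
\LL_{A,\theta}u(x,F)=\sum_{Ty=x}e^{\phi_\theta(A(y),F)}\,u(y,A(y)F).
\]

\begin{definition}
The \emph{inner pressure} of $A$ is
\begin{equation}\label{inner}
P_*(A,s)=\sup\ \frac1n\log\ \inf_{z\in\overline O}\ \LL_{A,\theta}^n\one_O(z).
\end{equation}
The supremum is taken over $n\ge1$, $\theta\in\Theta_s$ and non-empty open sets $O\subset X\times\FF$.
\end{definition}

Thus $P_*$ counts only the inverse branches that lead from the closure of a region back into the region, and it counts them from the least favorable starting point.

\subsubsection{The formula}

\begin{maintheorem}\label{A}
Let $A$ be a continuous $\mathrm{GL}(d,\R)$ cocycle over a one-sided subshift of finite type, and let $s\in[0,d]$.
\begin{enumerate}
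\item We have
\[
\liminf_{B\to A}P(B,s)=P_*(A,s).
\]
In particular, $P(\cdot,s)$ is continuous at $A$ if and only if $P(A,s)=P_*(A,s)$.
\item If $d=2$, then
\[
P_*(A,s)=\max\Big\{P_{\rm top}\Big(T,\frac s2\log|\det A|\Big),\ \sup_YP_Y(A,s)\Big\},
\]
where $Y$ ranges over the horseshoes that are dominated for $A$.
\end{enumerate}
\end{maintheorem}

The main point of (1) is to find a perturbation whose pressure is nearly as low as $P_*$. There are two obstacles. First, the perturbation must act on all invariant measures at once. Second, the matrix at $y$ has to be fixed without knowing which preimage of $y$ will come next, so one cannot aim at a contracted direction as in \cite{Bo02}.

We therefore treat the choice of the perturbation as a game on the tree of preimages. Nonlinear Perron--Frobenius theory \cite{LN} gives a strategy that controls one flag. An argument modeled on Blackwell's approachability theorem \cite{Bla} upgrades it to a strategy that controls the singular values. Markers then turn this strategy into a continuous cocycle. Towers were used for a similar purpose over a minimal base by Avila and Bochi \cite{AB}.

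\subsection{The lower limit of the singularity dimension}

\subsubsection{Realization of cocycles}
The next result is an analogue of Franks' lemma \cite{Fr}, with the whole repeller in place of a finite set. We use the coordinates of Section \ref{rep}, and fix a neighborhood $U'$ of $\Lambda$ such that $\overline{U'}$ and $f(\overline{U'})$ lie in $U$. The $C^1$ norm of a function is the larger of the suprema of its norm and of the norm of its derivative.

\begin{proposition}\label{franks}
Let $\Lambda$ be a repeller of a $C^1$ map $f$ with $\dim_S(f)<1$. There is $\varepsilon_0>0$ with the following property. For every continuous matrix-valued function $L$ on $\Lambda$ with $\|L-Df\|\le\varepsilon_0$, there is a $C^1$ map $g$, equal to $f$ outside $U'$, such that
\[
\|g-f\|_{C^1}\le4\|L-Df\|\qquad\text{and}\qquad D_{h_g(x)}g=L(x)\quad(x\in\Lambda).
\]
If $L=Df$ on a closed set $Y\subset\Lambda$ with $f(Y)\subset Y$, then $g$ can be chosen so that $h_g$ is the identity on $Y$.
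\end{proposition}

\subsubsection{Statements for repellers}

\begin{maintheorem}\label{B}
Let $\Lambda$ be a repeller of a $C^1$ map $f$ with $\dim_S(f)<1$. Then $\liminf_{g\to f}\dim_S(g)$, taken in the $C^1$ topology, is the unique zero of $P_*(A_f,\cdot)$. If $M$ is a surface, then
\[
\liminf_{g\to f}\dim_S(g)=\max\Big\{s_0,\ \sup_Y\dim_S(f,Y)\Big\}.
\]
Here $s_0$ is the root of $P_{\rm top}(f|_\Lambda,-\frac s2\log|\det Df|)=0$, and $Y$ ranges over the dominated horseshoes in $\Lambda$.
\end{maintheorem}

The hypothesis $\dim_S(f)<1$ is used to code $\Lambda$ and to prove Proposition \ref{franks}. We do not know the lower limit for larger repellers. The last theorem shows that the lower limit can be far below $\dim_S(f)$, and even far below the Hausdorff dimension of $\Lambda$.

\begin{maintheorem}\label{C}
Let $M$ be a closed manifold of dimension $d\ge2$, and let $\delta>0$. There is a $C^1$ map $f:M\to M$ with a topologically mixing repeller $\Lambda$ such that:
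\begin{enumerate}
\item $\dim_H\Lambda>\lfloor d/2\rfloor-\delta$;
\item $f$ lies in the closure of a $C^1$ open set of maps $g$ with $\dim_S(g)<\delta$.
\end{enumerate}
\end{maintheorem}

By \eqref{upper}, for small $\delta$ none of the singularity, Hausdorff and box dimensions is lower semi-continuous at $f$, even along sequences of $C^\infty$ maps. On a surface the example satisfies $\dim_S(f)<1$. Hence the pressure is discontinuous at the cocycle $A_f$. Also, by Theorem \ref{B}, every dominated horseshoe in $\Lambda$ has dimension less than $\delta$, although $\dim_H\Lambda>1-\delta$.

The construction uses Ma\~n\'e's device of exchanging two directions by many small rotations; see \cite{Bo02}. The idea of destroying an exponent near an invariant set, by modifications that fade out on the set itself, appears in Bochi's example \cite{Bo25}.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{A}}

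\subsubsection{The lower bound}
Let $c<P_*(A,s)$. Choose $n$, $\theta$ and $O$ such that $\inf_{\overline O}\LL_{A,\theta}^n\one_O>e^{nc}$. Since $O$ is open, the function $(B,z)\mapsto\LL^n_{B,\theta}\one_O(z)$ is lower semi-continuous. Since $\overline O$ is compact, it follows that $\LL^n_{B,\theta}\one_O\ge e^{nc}\one_{\overline O}$ for all $B$ near $A$. Iterating, we get
\begin{equation}\label{iterate}
\LL^{jn}_{B,\theta}\one_O\ge e^{jnc}\one_{\overline O}\qquad(j\ge1).
\end{equation}
By \eqref{phi}, the left side is at most $Z_{jn}(B,s)$. Hence $P(B,s)\ge c$, and therefore $\liminf_{B\to A}P(B,s)\ge P_*(A,s)$.

\subsubsection{Periodic orbits}

\begin{lemma}\label{periodic}
Every periodic point $p$ satisfies $\lim_n\frac1n\log\varphi^s(A^n(p))\le P_*(A,s)$.
\end{lemma}

\begin{proof}
Write $p=www\cdots$ with $|w|=q$, and let $G=A^q(p)$. Let $\lambda_1\ge\dots\ge\lambda_d$ be the logarithms of the moduli of the eigenvalues of $G$. The limit in the statement equals $\langle\bs,\lambda\rangle/q$. Define $\theta\in\Theta_s$ by averaging the coordinates of $\bs$ over each block of equal $\lambda_i$. Then $\langle\theta,\lambda\rangle=\langle\bs,\lambda\rangle$.

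Let $\mathcal I=\{i<d:\lambda_i>\lambda_{i+1}\}$. For $i\in\mathcal I$, let $E_i$ be the sum of the generalized eigenspaces that correspond to $\lambda_1,\dots,\lambda_i$. It is an attracting fixed point of $G$ in the Grassmannian, so it has arbitrarily small open neighborhoods $O_i$ with $G\overline{O_i}\subset O_i$. Note that $\phi_\theta(\cdot,F)$ depends on $F$ only through the $F_i$ with $i\in\mathcal I$, and that $\phi_\theta(G,F)=\langle\theta,\lambda\rangle$ when these are the $E_i$.

Given $\eta>0$, take the $O_i$ small, then take $j$ large, and set
\[
O=[w^j]\times\{F:F_i\in O_i\text{ for all }i\in\mathcal I\}.
\]
For every $(x,F)\in\overline O$ we then have $(wx,A^q(wx)F)\in O$ and $\phi_\theta(A^q(wx),F)\ge\langle\bs,\lambda\rangle-\eta$. Thus $qP_*(A,s)\ge\langle\bs,\lambda\rangle-\eta$.
\end{proof}

In particular $P_*(A,s)$ is finite. For the rest of the proof of (1), fix
\[
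c>P_*(A,s),\qquad\varepsilon>0,\qquad\eta>0,\qquad L_0=\max_x\|A(x)^{\pm1}\|.
\]
We shall find a cocycle $B$ with $\|B-A\|\le\varepsilon L_0$ and $P(B,s)\le c+7\eta$. This will prove (1).

A \emph{control} at $x\in X$ is a family of matrices $R_w\in\mathrm{SO}(d)$ with $\|R_w-I\|\le\varepsilon$, indexed by the non-empty words $w$ such that $wx\in X$. A control determines matrices $G_w$ by
\[
G_\emptyset=I,\qquad G_{aw}=R_{aw}\,A(awx)\,G_w,
\]
where $a$ denotes a letter. Sums over $w$ below are restricted to the words with $wx\in X$.

\subsubsection{Control of one flag}

\begin{lemma}\label{oneflag}
There is $C_0$ such that, for every $\theta\in\Theta_s$ and every $(x,F)\in X\times\FF$, some control at $x$ satisfies
\[
\sum_{|w|=n}e^{\phi_\theta(G_w,F)}\le C_0e^{n(c+3\eta)}\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
We first fix $\theta$, and write $\LL=\LL_{A,\theta}$ and $\rho=\varepsilon/3$. Take a finite partition of $\FF$, and partition $X\times\FF$ into the products of its elements with the cylinders of a fixed positive length. We choose these cells so small that, for $(x,F)$ and $(x',F')$ in the same cell and any letter $a$ with $ax\in X$,
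\[
|\phi_\theta(A(ax),F)-\phi_\theta(A(ax'),F')|\le\eta,\qquad\dist(A(ax)F,A(ax')F')\le\rho.
\]
Choose a point $z_Q$ in each cell $Q$. For a function $v\ge0$ that is constant on cells, and for $t>0$, put
\[
v_t(x,F)=\min\{v(x,F'):\dist(F,F')\le t\}.
\]
Let $\mathcal Tv$ be the function equal to $\LL(v_{2\rho})(z_Q)$ on each cell $Q$. Then $\mathcal T$ is a continuous self-map of a finite-dimensional orthant. If $(x,F)$ and $(x',F')$ lie in one cell, then $v(ax,\cdot)=v(ax',\cdot)$. The choice of the cells therefore gives
\begin{equation}\label{sandwich}
e^{-\eta}\LL(v_{3\rho})\le\mathcal Tv\le e^{\eta}\LL(v_\rho)\qquad\text{on }X\times\FF.
\end{equation}

Consider the simplex of those $v$ whose values on the cells add up to one. For $k\ge1$, apply Brouwer's theorem to the map that sends $v$ to the normalization of $\mathcal Tv+1/k$. We obtain a strictly positive $v^{(k)}$ in the simplex and a number $r_k$ with
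\[
\mathcal Tv^{(k)}+1/k=r_kv^{(k)}.
\]
The $r_k$ are bounded. Along a subsequence, $v^{(k)}\to v$ and $r_k\to r$, where $\mathcal Tv=rv$.

We claim that $r<e^{c+\eta}$, and we may assume $r>0$. By \eqref{sandwich},
\[
\LL(v_\rho)\ge e^{-\eta}rv\ge e^{-\eta}rv_\rho.
\]
Hence $v_\rho\not\equiv0$, and $\LL^n(v_\rho)\ge(e^{-\eta}r)^nv$ for all $n\ge1$. Let $O$ be the set of $(x,F)$ such that $v_\rho(x,F')>0$ for some $F'$ with $\dist(F,F')<\rho/2$. This set is open and non-empty. Moreover $v_\rho\le\one_O$, and $v>0$ on $\overline O$. If $v_{\min}$ is the least positive value of $v$, it follows that
\[
\inf_{\overline O}\LL^n\one_O\ge(e^{-\eta}r)^nv_{\min}\qquad(n\ge1).
\]
Thus $\log r-\eta\le P_*(A,s)<c$, which is the claim.

Consequently some $u=v^{(k)}$ satisfies $\mathcal Tu\le e^{c+\eta}u$. By \eqref{sandwich},
\begin{equation}\label{super}
\LL(u_{3\rho})\le e^{c+2\eta}u,\qquad\text{and}\qquad\min u>0.
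\end{equation}
Given $(x,F)$, we define a control by induction on the length of the word. Once $G_w$ is known, choose $R_{aw}$ with $\|R_{aw}-I\|\le3\rho=\varepsilon$ such that
\[
u\big(awx,R_{aw}A(awx)G_wF\big)=u_{3\rho}\big(awx,A(awx)G_wF\big).
\]
By \eqref{phi}, \eqref{super} and induction,
\[
\sum_{|w|=n}e^{\phi_\theta(G_w,F)}u(wx,G_wF)\le e^{n(c+2\eta)}u(x,F).
\]
This gives the estimate for $\theta$, with $2\eta$ in place of $3\eta$ and with the constant $\max u/\min u$.

Finally, $|\phi_{\theta'}(G_w,F)-\phi_\theta(G_w,F)|\le|w|\,\|\theta-\theta'\|_1\log L_0$. So the same controls give the stated estimate for all $\theta'$ in a neighborhood of $\theta$. Finitely many such neighborhoods cover $\Theta_s$.
\end{proof}

\subsubsection{Control of the singular values}
It would be natural to apply Lemma \ref{oneflag} with $\theta=\bs$ to the flag of most expanded directions of the product accumulated so far. This fails when two singular values are close. The remedy is to smooth $\log\varphi^s$, and this is where the other weights in $\Theta_s$ enter.

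\begin{lemma}\label{smooth}
For every $L\ge1$ there is a function $\Psi$ on $\mathrm{GL}(d,\R)$, with $\Psi-\log\varphi^s$ bounded, that has the following property. For each $G$ there are $\theta\in\Theta_s$ and $F\in\FF$ such that
\[
\Psi(HG)\le\Psi(G)+\phi_\theta(H,F)+1\qquad\text{whenever }\|H^{\pm1}\|\le L.
\]
\end{lemma}

\begin{proof}
For a small $\tau>0$, let $\Psi(G)=\psi(\kappa(G))$, where
\[
\psi(\xi)=\frac1\tau\log\sum_\pi e^{\tau\langle\pi\bs,\xi\rangle}
\]
and $\pi$ runs over the permutations of the coordinates. Then $0\le\Psi-\log\varphi^s\le\tau^{-1}\log d!$. The function $\psi$ is symmetric, and its gradient is a convex combination of the vectors $\pi\bs$. Its second derivative in a direction $\zeta$ is $\tau$ times a variance of $\langle\pi\bs,\zeta\rangle$, so it lies in $[0,\tau\|\zeta\|_1^2]$.

Fix $G$. Put $\kappa=\kappa(G)$, $\theta=\nabla\psi(\kappa)$, and $\gamma_i=\kappa_i-\kappa_{i+1}$ for $i<d$. By symmetry, $\partial_i\psi-\partial_{i+1}\psi$ vanishes at the point obtained from $\kappa$ by averaging the coordinates $i$ and $i+1$. Integrating from that point to $\kappa$ gives
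\begin{equation}\label{gap}
0\le\theta_i-\theta_{i+1}\le2\tau\gamma_i\qquad(i<d).
\end{equation}
In particular $\theta\in\Theta_s$. Since $|\kappa_i(HG)-\kappa_i(G)|\le\log L$, Taylor's formula and summation by parts give
\begin{equation}\label{taylor}
\Psi(HG)-\Psi(G)\le\sum_{i=1}^d(\theta_i-\theta_{i+1})\log\frac{\|{\wedge^i}(HG)\|}{\|{\wedge^i}G\|}+\tau(d\log L)^2.
\end{equation}

Write $G=K\diag(e^{\kappa_1},\dots,e^{\kappa_d})K'$ with $K,K'$ orthogonal, and let $F_i$ be spanned by the first $i$ columns of $K$. For $i<d$, the operator ${\wedge^i}G/\|{\wedge^i}G\|$ is the sum of two terms. The first has rank one, norm one and image ${\wedge^i}F_i$. The second has norm at most $e^{-\gamma_i}$. Since $J_i(H,F)\ge L^{-d}$, we obtain
\[
\log\frac{\|{\wedge^i}(HG)\|}{\|{\wedge^i}G\|}\le\log\big(J_i(H,F)+L^de^{-\gamma_i}\big)\le\log J_i(H,F)+L^{2d}e^{-\gamma_i}.
\]
For $i=d$ the left side equals $\log J_d(H,F)$. By \eqref{gap}, \eqref{taylor} and the inequality $\gamma e^{-\gamma}\le1$,
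\[
\Psi(HG)-\Psi(G)\le\phi_\theta(H,F)+2\tau dL^{2d}+\tau(d\log L)^2.
\]
It remains to take $\tau$ small in terms of $d$ and $L$.
\end{proof}

Put $c_1=c+4\eta$.

\begin{lemma}\label{allflags}
There is $C_1$ such that at every $x\in X$ some control satisfies
\[
\sum_{|w|=n}\varphi^s(G_w)\le C_1e^{nc_1}\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Choose $n_0$ with $eC_0\le e^{\eta n_0}$, and take $\Psi$ from Lemma \ref{smooth} with $L=L_0^{n_0}$. Suppose that the control has been defined on all words of length at most $jn_0$. For each $w$ of length $jn_0$, let $\theta$ and $F$ be given by Lemma \ref{smooth} for $G=G_w$. For the next $n_0$ letters use the control that Lemma \ref{oneflag} provides for $\theta$ and $(wx,F)$. Then
\[
\sum_{|w'|=n_0}e^{\Psi(G_{w'w})}\le e^{\Psi(G_w)+1}C_0e^{n_0(c+3\eta)}\le e^{\Psi(G_w)}e^{n_0c_1}.
\]
By induction, $\sum_{|w|=jn_0}e^{\Psi(G_w)}\le e^{\Psi(I)}e^{jn_0c_1}$ for all $j$. Replacing $e^\Psi$ by $\varphi^s$, and passing to lengths between multiples of $n_0$, changes only the constant.
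\end{proof}

\subsubsection{Construction of the perturbation}
Choose $N\ge2$ with $\max\{2C_1,N+1\}\le e^{\eta N}$, and take $\MM$ and $b$ from Lemma \ref{marker}. For $x\in X$ and $\ell\ge1$, let
\[
\mathcal W_\ell(x)=\{y\in T^{-\ell}x:\ T^jy\notin\MM\text{ for }0<j<\ell\}.
\]
We claim that there is a constant $D$ such that, for all $x$ and $\ell$,
\begin{equation}\label{unmarked}
\sum_{y\in\mathcal W_\ell(x)}\varphi^s(A^\ell(y))\le De^{\ell c_1}.
\end{equation}
It suffices to consider large $\ell$. By Lemma \ref{marker}(2), a point of $\mathcal W_\ell(x)$ is determined by its first $b$ letters and by one of the finitely many periodic points $p$ of period less than $N$. So the number of terms is bounded. By Lemma \ref{periodic}, there is $n_1$ such that $\varphi^s(A^{n_1})<e^{n_1c_1}$ at all these points $p$, and hence on a neighborhood of them. With a bounded number of exceptions at the two ends, the points $T^jy$, $0\le j<\ell$, lie in this neighborhood. Cutting the product into blocks of length $n_1$ proves \eqref{unmarked}.

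Now choose an integer $K\ge N$ with $D\le e^{\eta K}$. A control given by Lemma \ref{allflags} at one point can be used at all nearby points for lengths up to $K$, at the cost of a factor $2$. By compactness, we can therefore assign to each $x\in X$ a control $(R^x_w)$, locally constant in $x$, whose matrices $G_w^x$ satisfy
\begin{equation}\label{finite}
\sum_{|w|=n}\varphi^s(G^x_w)\le2C_1e^{nc_1}\qquad(n\le K).
\end{equation}
For $y\in X$, let $j=j(y)\in[1,\infty]$ be the least positive time with $T^jy\in\MM$. Define
\[
B(y)=\begin{cases}R^{\,T^jy}_{y_0\cdots y_{j-1}}\,A(y),&j\le K,\\ A(y),&j>K.\end{cases}
\]
Then $B$ is continuous and $\|B-A\|\le\varepsilon L_0$.

We estimate $S_\ell(x)=\sum_{y\in\mathcal W_\ell(x)}\varphi^s(B^\ell(y))$. Suppose first that $x\in\MM$, and let $y\in\mathcal W_\ell(x)$. If $\ell\le K$ and $y=wx$, then $B^\ell(y)=G^x_w$. If $\ell>K$, write $y=w'wx$ with $|w|=K$. Then $B^\ell(y)=A^{\ell-K}(y)G^x_w$ and $y\in\mathcal W_{\ell-K}(wx)$. By \eqref{unmarked}, \eqref{finite} and the choices of $N$ and $K$,
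\begin{equation}\label{marked}
S_\ell(x)\le e^{\ell(c_1+2\eta)}\qquad(x\in\MM,\ \ell\ge N).
\end{equation}
For arbitrary $x$ and $y\in\mathcal W_\ell(x)$, only the last $K$ factors of $B^\ell(y)$ can differ from those of $A^\ell(y)$. Hence \eqref{unmarked} gives a constant $D'\ge1$ with
\begin{equation}\label{outer}
S_\ell(x)\le D'e^{\ell c_1}\qquad(x\in X,\ \ell\ge1).
\end{equation}

Finally, group the points $y\in T^{-n}x$ according to the set $\{0<j<n:T^jy\in\MM\}$. The elements of this set are at least $N$ apart, so there are at most $(N+1)^{\lceil n/N\rceil}\le(N+1)e^{\eta n}$ groups. For each group, cut the product $B^n(y)$ at the times in the set and sum over the pieces one after another. Estimate \eqref{outer} applies to the first and last pieces, and \eqref{marked} applies to all the others. We obtain
\[
Z_n(B,s)\le(N+1)(D')^2e^{n(c_1+3\eta)}.
\]
Thus $P(B,s)\le c+7\eta$, which proves the formula in (1). The criterion for continuity follows because $P(\cdot,s)$ is upper semi-continuous.

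\subsubsection{The two-dimensional case}
Let $d=2$, and put $P_0(A)=P_{\rm top}(T,\frac s2\log|\det A|)$. Since $\varphi^s(G)\ge|\det G|^{s/2}$, we have $P(B,s)\ge P_0(B)$, and $P_0$ is continuous. Also $P(B,s)\ge P_Y(B,s)$ for every horseshoe $Y$. By (D2) and part (1), $P_*(A,s)$ is at least the right side of (2).

For the reverse inequality, suppose that $P_0(A)<c<P_*(A,s)$, and let $\gamma=(c-P_0(A))/2$. By \eqref{iterate}, there are $\theta$ and $O$ such that $\LL^n_{A,\theta}\one_O\ge e^{nc}$ on $\overline O$ for arbitrarily large $n$. Write
\[
\phi_\theta(G,F)=\frac s2\log|\det G|+(\theta_1-\theta_2)\beta(G,F),\qquad\beta(G,F)=\log\frac{J_1(G,F)}{|\det G|^{1/2}}.
\]
Let $(x,F)\in\overline O$ and $T^ny=x$. We call $(y,A^n(y)F)$ a \emph{successor} of $(x,F)$ if it lies in $\overline O$ and $\beta(A^n(y),F)\ge\gamma n$. Since $0\le\theta_1-\theta_2\le1$, the terms of $\LL^n_{A,\theta}\one_O(x,F)$ with $\beta<\gamma n$ add up to at most
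\[
e^{\gamma n}\max_{x\in X}\sum_{T^ny=x}|\det A^n(y)|^{s/2}=e^{n(c-\gamma+o(1))}.
\]
So, for large $n$, the successors of any point of $\overline O$ have total weight at least $\frac12e^{nc}$. Fix such an $n$.

Let $\mathcal Z$ be the set of points $z_0\in\overline O$ for which there are $z_1,z_2,\ldots\in\overline O$ such that $z_j$ is a successor of $z_{j+1}$ for every $j$. The successor relation is closed, and there are chains of every finite length. By compactness, $\mathcal Z$ is compact and non-empty. It contains all successors of its points.

Let $Y'$ be the projection of $\mathcal Z$ to $X$. Then $T^nY'\subset Y'$. Since $\beta$ adds along chains,
\[
\kappa_1(A^{jn}(y))-\kappa_2(A^{jn}(y))\ge2\gamma jn\qquad(y\in Y',\ j\ge1).
\]
Put $Y''=\bigcup_{0\le i<n}T^iY'$. Then $TY''\subset Y''$, and $\bigcap_jT^jY''$ is dominated. Take any $(x,F)\in\mathcal Z$, and sum over its successors of generation $j$. By \eqref{phi},
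\[
\sum_{y\in Y'\cap T^{-jn}x}\varphi^s(A^{jn}(y))\ge\Big(\frac12e^{nc}\Big)^j.
\]
The points in this sum lie in distinct cylinders of length $jn$. Hence $P_{Y''}(A,s)\ge c-\frac1n\log2$. By (D1), some dominated horseshoe has at least this pressure. Letting $n\to\infty$, and then $c\to P_*(A,s)$, completes the proof of Theorem \ref{A}.

\subsection{Proof of Proposition \ref{franks}}
The difficulty is that a perturbation moves the repeller, so the set on which the derivative must be prescribed is not known in advance. We find the perturbation and this set together by a fixed point argument.

Let $\mathcal U$ be the set of $C^1$ maps $g$ that equal $f$ outside $U'$ and satisfy $\|g-f\|_{C^1}\le4\varepsilon_0$. We take $\varepsilon_0$ so small that $h_g$ is defined, $\Lambda_g\subset U'$, and \eqref{conj} holds on $\mathcal U$. Let $\pi_i:\R^d\to\R$ be the coordinate projections.

\begin{lemma}\label{thin}
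If $\varepsilon_0$ is small, then the Lebesgue measure of the $r$-neighborhood of $\pi_i(\Lambda_g)$ tends to zero as $r\to0$, uniformly in $i$ and in $g\in\mathcal U$.
\end{lemma}

\begin{proof}
Since $P(A_f,1)<0$, there is $n$ with $Z_n(A_f,1)\le1/4$. By uniform continuity of $Df$, we can choose $\rho>0$ and $\varepsilon_0$ so that the following holds for all $g\in\mathcal U$ and $y\in X$. The map $g^n$ is injective on the ball $B(h_g(y),\rho)$, and its inverse there is Lipschitz with constant $2\|A_f^n(y)\|$. After decreasing $\varepsilon_0$, there is $m$ such that $\diam h_g([v])<\rho$ whenever $|v|\ge m$ and $g\in\mathcal U$.

For such a word $v$, a point $x\in[v]$ and a word $w$ of length $n$ with $wx\in X$, we get
\[
\diam h_g([wv])\le2\|A_f^n(wx)\|\diam h_g([v]).
\]
Summing over $w$ and iterating gives
\[
\sum_{|v|=m+jn}\diam h_g([v])\le C2^{-j},
\]
with $C$ independent of $g$ and $j$. If $N_j$ is the number of terms in this sum, the measure in question is at most $C2^{-j}+2rN_j$. Choose first $j$ large and then $r$ small.
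\end{proof}

\begin{lemma}\label{step}
Let $g\in\mathcal U$, and let $\Gamma$ be a locally constant matrix-valued function on $X$ with $\|g-f\|_{C^1}+2\|\Gamma\|\le4\varepsilon_0$. For every $\eta>0$ there is $g'\in\mathcal U$, equal to $g$ near $h_g(\{\Gamma=0\})$, such that
\[
\|g'-g\|_{C^1}\le2\|\Gamma\|\qquad\text{and}\qquad\|Dg'\circ h_{g'}-Dg\circ h_g-\Gamma\|\le\eta.
\]
\end{lemma}

\begin{proof}
We may assume $\Gamma\ne0$. Using bump functions with disjoint supports, extend $\Gamma\circ h_g^{-1}$ to a smooth function $\widetilde\Gamma$ with compact support in $U'$. We do this so that $\|\widetilde\Gamma\|=\|\Gamma\|$ and $\widetilde\Gamma$ is locally constant on a neighborhood of $\Lambda_g$.

Choose $a$ with $U\subset[-a,a]^d$. For $\tau,r>0$, let $\Omega$ be the set of $d$-tuples $\omega=(\omega_1,\dots,\omega_d)$ of functions $\omega_i:[-a,a]\to[0,1]$ that are $r^{-1}$-Lipschitz and have integral at most $\tau$. This set is convex, and it is compact in the uniform norm. For $\omega\in\Omega$ and $z\in U'$ put
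\[
\chi_\omega(z)=\Big(\int_{-a}^{\pi_iz}\omega_i\Big)_{1\le i\le d},\qquad g_\omega(z)=g(z)+\widetilde\Gamma(z)\chi_\omega(z),
\]
and let $g_\omega=g$ outside $U'$. Then $|\chi_\omega|\le\sqrt d\,\tau$, and
\begin{equation}\label{Dg}
D_zg_\omega=D_zg+\widetilde\Gamma(z)\diag\big(\omega_1(\pi_1z),\dots,\omega_d(\pi_dz)\big)+(D_z\widetilde\Gamma)\chi_\omega(z).
\end{equation}

If $\tau$ is small, then $\|g_\omega-g\|_{C^1}\le2\|\Gamma\|$ for all $r$ and $\omega$, so that $g_\omega\in\mathcal U$. Moreover $h_{g_\omega}$ is within $O(\tau)$ of $h_g$, by \eqref{conj}. We can therefore fix $\tau$ so that, for all $r$ and $\omega$,
\begin{equation}\label{close}
\widetilde\Gamma\circ h_{g_\omega}=\Gamma,\qquad D\widetilde\Gamma\circ h_{g_\omega}=0,\qquad\|Dg\circ h_{g_\omega}-Dg\circ h_g\|\le\eta.
\end{equation}
Then fix $r$ so that the measure in Lemma \ref{thin} is at most $\tau$.

For $\omega\in\Omega$ define
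\[
\omega_i'(t)=\max\big\{0,\ 1-r^{-1}\dist(t,\pi_i\Lambda_{g_\omega})\big\}.
\]
By the choice of $r$ we have $\omega'\in\Omega$. The map $\omega\mapsto\omega'$ is continuous by \eqref{conj}, so it has a fixed point $\omega$ by Schauder's theorem. For this point, $\omega_i=1$ on $\pi_i\Lambda_{g_\omega}$ for every $i$. By \eqref{Dg} and \eqref{close}, the map $g'=g_\omega$ has the required properties.
\end{proof}

We now prove the proposition. Put $g_0=f$. Suppose that $g_j$ has been constructed and equals $f$ near $Y$. Then $h_{g_j}$ is the identity on $Y$, so the error $E_j=L-Dg_j\circ h_{g_j}$ vanishes on $Y$. If $E_j=0$ we stop.

Otherwise, partition $X$ into small cylinders. On each of them let $\Gamma_j$ be the value of $E_j$ at one point, chosen in $Y$ if the cylinder meets $Y$. If the cylinders are small enough, then
\[
\|\Gamma_j\|\le\|E_j\|,\qquad\|\Gamma_j-E_j\|\le\tfrac14\|E_j\|,\qquad\Gamma_j=0\text{ on }Y.
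\]
Lemma \ref{step}, with $\eta=\frac14\|E_j\|$, gives a map $g_{j+1}$ that equals $f$ near $Y$ and satisfies
\[
\|g_{j+1}-g_j\|_{C^1}\le2\|E_j\|,\qquad\|E_{j+1}\|\le\tfrac12\|E_j\|.
\]
The lemma applies at every step because $\sum_j2\|E_j\|\le4\|E_0\|\le4\varepsilon_0$. The maps $g_j$ converge in $C^1$ to a map $g$, and $h_{g_j}\to h_g$ by \eqref{conj}. Therefore $Dg\circ h_g=L$, and $h_g$ is the identity on $Y$. This proves Proposition \ref{franks}.

\subsection{Proof of Theorem \ref{B}}
We have $A_g\to A_f$ as $g\to f$. Conversely, by Proposition \ref{franks}, every cocycle $B$ near $A_f$ equals $A_g$ for a map $g$ with $\|g-f\|_{C^1}=O(\|B-A_f\|)$. Hence Theorem \ref{A} gives
\begin{equation}\label{liminf}
\liminf_{g\to f}P(A_g,s)=P_*(A_f,s)\qquad(0\le s\le d).
\end{equation}

The maps $g$ near $f$ are uniformly expanding on $\Lambda_g$, and their derivatives are uniformly bounded. So there are constants $0<a_1<a_2$, independent of $g$, such that
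\[
a_1(s'-s)\le P(A_g,s)-P(A_g,s')\le a_2(s'-s)\qquad(s<s').
\]
By \eqref{liminf}, the same inequalities hold for $P_*(A_f,\cdot)$. This function is non-negative at $0$ and negative at $1$, so it has a unique zero $s_*$.

If $0\le s<s_*$, then $P(A_g,s)>0$ for all $g$ near $f$, and thus $\dim_S(g)>s$. If $s>s_*$, then $P(A_g,s)<0$ for some $g$ arbitrarily near $f$, and for these maps $\dim_S(g)<s$. This proves the first assertion.

On a surface, Theorem \ref{A}(2) expresses $P_*(A_f,\cdot)$ as a supremum of functions that all satisfy the inequalities above. The zero of the supremum is then the supremum of the zeros. This completes the proof of Theorem \ref{B}.

\subsection{Proof of Theorem \ref{C}}
We may assume $\delta<1$. Choose a large integer $m$, then a large $\lambda>1$, and then a large integer $q$, so that
\begin{equation}\label{params}
\frac{\log m}{\chi}>1-\frac\delta d,\qquad\frac{d\log(2m)}{\log(4m\lambda)-1}<\delta,\qquad\text{where }\ \chi=\log(4m)+\frac{2\log\lambda}{q-2}.
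\end{equation}
We first construct the example in the plane.

\subsubsection{An affine repeller}
Let $\Sigma$ be the full shift on the $2m$ letters of $\{0,1\}\times\{1,\dots,m\}$. We call the sequence of first components of $x\in\Sigma$ its \emph{clock}, and denote it by $t(x)=t_0(x)t_1(x)\cdots$. Put $\Delta=\diag(\lambda,\lambda^{-1})$ and
\[
A_\infty(x)=\frac1{4m\lambda}\,\Delta^{t_0(x)}.
\]
Number the letters by $j=0,\dots,2m-1$. Let $S_j$ be the affine map with translation part $(j/2m,0)$ whose linear part is the value of $A_\infty$ on the cylinder of the $j$th letter. These maps send the rectangle $[-\frac14,\frac54]\times[-1,1]$ onto disjoint rectangles in its interior.

Let $f_0$ be a smooth map that equals $S_j^{-1}$ near the $j$th rectangle. It has a repeller $\Lambda_0\subset[0,1]\times\{0\}$, which we identify with $\Sigma$, and $A_{f_0}=A_\infty$. Since $\|A_\infty\|\le1/4m$, we have $\dim_S(f_0)\le\log(2m)/\log(4m)<1$.

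\subsubsection{A large invariant subset}
For $i\ge1$, let $\nu(i)$ be the largest $\nu$ such that $q^\nu$ divides $i$. Put $r(i)=2^{\nu(i)}$ if $\nu(i)\ge1$, and $r(i)=0$ otherwise. Consider the binary sequence
\[
t^*=1\,0^{r(1)}\,1\,0^{r(2)}\,1\,0^{r(3)}\cdots.
\]
Let $Y\subset\Sigma$ be the set of points whose clock lies in the orbit closure of $t^*$. Every prefix of $t^*$ recurs, so $TY=Y$ and $Y$ is topologically transitive. The set $Y$ contains a fixed point, with clock $0^\infty$. We claim that
\begin{equation}\label{dimY}
\dim_HY\ge\frac{\log m}{\chi}>1-\frac\delta d.
\end{equation}

The number of zeros among the first $n$ letters of $t^*$ is at most
\[
\sum_{\nu\ge1}2^\nu\frac n{q^\nu}=\frac{2n}{q-2}.
\]
The points with clock $t^*$ form a Cantor set in $[0,1]$. At level $n$ it is covered by $m^n$ disjoint intervals of a common length $l_n\ge e^{-n\chi}$. Give each of these intervals mass $m^{-n}$. An interval $I$ with $l_{n+1}\le|I|<l_n$ meets at most two of them, so its mass is at most $2m^{-n}\le2m|I|^{\log m/\chi}$. The mass distribution principle gives \eqref{dimY}.

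\subsubsection{Rotations that remove the non-conformality on $Y$}
For $k\ge2$, let $R_k(x)$ be the rotation by $\pi/2^k$ if the clock of $x$ begins with $0^j1$ for some $j$ with $2^{k-1}<j\le2^k$. Otherwise let $R_k(x)=I$. The cocycles $A_k=R_kA_\infty$ are locally constant and converge to $A_\infty$. For any cocycle $B$ we write $\widehat B=4m\lambda B$.

Along $t^*$, a run $0^{r(i)}$ contributes the quarter turn $\mathsf J$ to the product of the matrices $\widehat A_k$ if $q^k$ divides $i$, and the identity otherwise. So exactly $q^k$ factors $\Delta$ occur between two consecutive quarter turns. Since $\mathsf J\Delta=\Delta^{-1}\mathsf J$, these blocks cancel in pairs. An incomplete run at either end contributes only a rotation. The resulting bound passes to the orbit closure, and we obtain
\[
\|\widehat A_k^n(x)\|\le\lambda^{2q^k}\qquad(x\in Y,\ n\ge1).
\]

Choose increasing integers $n_k$ with $\lambda^{2q^k}\le e^{n_k/2}$. Let $W_k$ be the union of the cylinders of length $\ell_k$ that meet $Y$. We take the $\ell_k$ increasing, and so large that $A_k^{n_k}$ is constant on each such cylinder. Then $\|\widehat A_k^{n_k}\|\le e^{n_k/2}$ on $W_k$, and hence
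\begin{equation}\label{block}
\|\widehat A_k^\ell(x)\|\le\lambda^{n_k}e^{\ell/2}\qquad\text{if }x,Tx,\dots,T^{\ell-1}x\in W_k.
\end{equation}

\subsubsection{Gluing the cocycles}
Choose increasing integers $M_k$ with
\begin{equation}\label{Mk}
\sum_{k\ge2}\frac{2n_k\log\lambda}{M_k}\le\frac12,
\end{equation}
and put $V_k=\bigcap_{0\le j<M_k}T^{-j}W_k$. These clopen sets decrease to $Y$.

An orbit that leaves $V_k$ stays outside it for at least $M_k$ steps. Indeed, if $x\in V_k$ and $Tx\notin V_k$, then $T^{M_k}x\notin W_k$, and so $T^jx\notin V_k$ for $1\le j\le M_k$. Consequently an orbit segment of length $n$ enters or leaves $V_k$ at most $2n/M_k+3$ times.

Fix a large $k_0$. For $x\in V_{k_0}$ let $k(x)=\sup\{k:x\in V_k\}\in[k_0,\infty]$, and put $k(x)=k_0$ elsewhere. For $K\ge k_0$ define
\[
A(x)=A_{k(x)}(x),\qquad B_K(x)=A_{\min\{k(x),K\}}(x).
\]
The $B_K$ are locally constant and converge uniformly to $A$. Thus $A$ is continuous. It equals $A_\infty$ on $Y$, and it is as close to $A_\infty$ as we wish if $k_0$ is large.

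Let $X=\bigcap_{j\ge0}T^{-j}W_{k_0}$. This is the subshift of finite type whose words of length $\ell_{k_0}$ are those of $Y$. It is transitive and has a fixed point, because $Y$ has these properties. Hence it is mixing. Also $Y\subset X\subset V_{k_0}$.

Let $x\in X$. Divide the times $0\le j<n$ into maximal intervals on which the level $\min\{k(T^jx),K\}$ is constant. Estimate \eqref{block} applies to each interval. Every interval except the first begins at a time when the orbit enters or leaves $V_k$, where $k$ is the larger of the two adjacent levels. Since the $n_k$ increase, this count and \eqref{Mk} give
\[
\|\widehat B_K^n(x)\|\le e^{n/2}\lambda^{n_K}\prod_{k_0<k\le K}\lambda^{n_k(2n/M_k+3)}\le C_Ke^n.
\]
In other words,
\begin{equation}\label{final}
\|B_K^n(x)\|\le C_K\Big(\frac e{4m\lambda}\Big)^n\qquad(x\in X,\ n\ge1).
\end{equation}

\subsubsection{Conclusion}
For $k_0$ large, Proposition \ref{franks} applies to $f_0$ and $L=A^{-1}$. It gives a $C^1$ map $f$ whose cocycle on $\Sigma$ is $A$, and whose conjugacy $h$ with $f_0$ is the identity on $Y$. Put $\Lambda=h(X)$. Since $X$ is of finite type, $\Lambda$ is a repeller of $f$, and it is topologically mixing. It contains $Y$, so $\dim_H\Lambda>1-\delta/d$ by \eqref{dimY}.

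Since $\|A\|\le1/4m$, we have $\dim_S(f,\Lambda)<1$. Applying Proposition \ref{franks} to $(f,\Lambda)$, we obtain, for large $K$, maps $g_K\to f$ whose cocycles on $X$ are the $B_K$.

For general $d$, put $p=\lfloor d/2\rfloor$. Take the product of $p$ copies of $f$. If $d$ is odd, take also the product with the map $t\mapsto4m\lambda t$ of the line, whose repeller is $\{0\}$. Do the same with $g_K$. Only the restrictions of these maps to a neighborhood of the product repeller matter, so a chart and a cut-off function turn them into self-maps of $M$. We keep the names $f$, $g_K$ and $\Lambda$, and we still have $g_K\to f$.

The product repeller is mixing, and its Hausdorff dimension exceeds $p(1-\delta/d)>p-\delta$. This proves (1). The product cocycle still satisfies \eqref{final}, and each point has at most $(2m)^{dn}$ preimages of order $n$. So its pressure at $s\in[0,1]$ is at most
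\[
d\log(2m)-s\big(\log(4m\lambda)-1\big).
\]
By \eqref{params}, this gives $\dim_S(g_K)<\delta$. Since $\dim_S$ is upper semi-continuous, the same inequality holds on a $C^1$ neighborhood of each $g_K$. This proves (2) and completes the proof of Theorem \ref{C}.

\end{document}
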